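# Critical degree and minimal velocity of excitation waves on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** FitzHugh–Nagumo waves are analysed on regular trees near the degree at which their propagation fails. The known kinematical estimate predicts that recovery at a small rate $\varepsilon$ lowers this degree by an amount of order $\varepsilon^{1/2}$, and that the minimal velocity has the same order. We prove that, at every fixed coupling which lets a front advance along a chain, the correct orders are $\varepsilon^{2/3}$ and $\varepsilon^{1/3}$. Both prefactors follow, without fitted parameters, from one pinned front and an eigenvalue of the Airy operator. Beyond the critical degree, the spreading velocity drops to at most $O(\varepsilon\ln(1/\varepsilon))$.

## Introduction

Nerve fibres, cardiac tissue and arrays of chemical reactors transmit signals as excitation waves. Each element is switched on by its neighbours through a fast activator and is later switched off by a slow inhibitor. When the elements are discrete, transmission may fail. Even without an inhibitor, a front can be pinned by the lattice [1].

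On networks, branching is a further obstacle. Pinning and retreat of bistable fronts on trees were described in [2] and studied rigorously in [3–5]. Less is known when the inhibitor is present. Pulses on chains have been constructed for a bistable front of fixed nonzero velocity [6], which excludes the threshold. Booth and Erneux interpreted failure as slow capture near a limit point, in a formal weak-coupling analysis [7]. Carpio and Bonilla formally derived the front velocity near depinning [8], and estimated when a pulse fails from the number of cells it covers [9].

For excitable trees, Kouvaris, Isele, Mikhailov and Schöll [10] found numerically that waves disappear in a saddle-node bifurcation at a critical degree. Using a continuum approximation and the kinematical theory of [11], they obtained

$$k_{\rm cr}\approx2+\frac{c_0}{D}\left(1-\sqrt{\varepsilon\chi}\right)^2,\qquad c_{\rm cr}\approx c_0\left(\sqrt{\varepsilon\chi}-\varepsilon\chi\right).\tag{1}$$

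Here $D$ is the coupling, $c_0$ is the velocity of the bistable front, and $\chi$ is taken from simulations.

In this letter we determine the exact asymptotics of both quantities for the discrete model. Near the threshold, the wave waits at each shell while inhibitor accumulates ahead of it. Successive waiting times obey a recursion, and failure occurs when this recursion loses its fixed points. We use the projection on the soft mode from [8] and the classical Airy description of slow passage through a fold [12]. The recursion, the resulting threshold and their proof for infinitely many shells are, to our knowledge, new.

## Excitable elements on regular trees

We take the model of [10], with kinetics $\dot u=u-u^3/3-v$, $\dot v=\varepsilon(u-\beta)$ and $-2<\beta<-1$. As there, states are constant on shells and the degree $k=q+1$ is a real parameter. The deviations $x_r,y_r$ from rest in shell $r\ge0$ obey

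$$\dot x_r=N_q(x)_r-y_r,\qquad \dot y_r=\varepsilon x_r,\tag{2}$$

$$N_q(x)=F(x)+D\Delta_qx,\qquad (\Delta_qx)_r=x_{r-1}-(1+q)x_r+qx_{r+1},$$

with $x_{-1}=x_0$ at the root. The reaction term is $F(x)=\frac13x(x-\theta)(X-x)$, where $0<\theta<X$, $\theta+X=-3\beta$ and $a:=\theta X/3=\beta^2-1$.

A *pinned front* is a strictly decreasing solution of $N_q(x)=0$ on $\mathbb Z$ which goes from $X$ to $0$. Let $q_0$ be the infimum of the $q>0$ for which one exists, and put $k_0=q_0+1$. Our only assumption is $q_0>1$, which means that the bistable front advances on the chain $k=2$. A sufficient condition, proved below, is

$$2(2X-\theta)\,\theta^2(1+a/D)^2<X^2(X-2\theta).\tag{3}$$

For $\beta=-1.1$ we have $\theta<0.21$ and $3.09<X<3.1$. Then (3) holds for all $D\ge0.04$, which includes both couplings used in [10].

Let $\mathcal H$ be the Hilbert space with product $\langle f,g\rangle=\sum_{r\in\mathbb Z}q_0^rf_rg_r$ and norm $\|\cdot\|$. We write $f^{(j)}_r=f_{r+j}$, so that $\|f^{(j)}\|=q_0^{-j/2}\|f\|$.

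**Proposition.** *The number $q_0$ is finite. At $q=q_0$ there is exactly one pinned front $\Phi$, up to shifts. The operator $J=D\Delta_{q_0}+F'(\Phi)$ has a positive null vector $\phi$ with $\|\phi\|=1$, and $J\le-\nu<0$ on its orthogonal complement. Moreover,*

$$\gamma:=\tfrac12\langle\phi,F''(\Phi)\phi^2\rangle>0.$$

The front defines the positive constants

$$\alpha=D\langle\phi,\Phi-\Phi^{(1)}\rangle,\quad B=\langle\phi,\Phi\rangle,\quad A_j=\frac{\langle\phi,\Phi^{(j)}\rangle}{B},\quad A=\sum_{j\ge1}A_j.$$

We measure time and the distance from the pinning threshold by

$$\omega=(\gamma B\varepsilon)^{1/3},\qquad \mu=k_0-k,\qquad \kappa=\alpha\gamma\mu/\omega^2.$$

Let $\Lambda(\tau)$ be the lowest Dirichlet eigenvalue of $-d^2/ds^2+s$ on $(0,\tau)$. It decreases from $\infty$ to $\Lambda_\infty=2.338\ldots$, the modulus of the first zero of the Airy function. For a convex potential, the lowest Dirichlet eigenvalue is convex under Minkowski combinations of the domain [13]. Being also analytic, $\Lambda$ is strictly convex. Hence

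$$\kappa_*=\min_{\tau>0}\,[\Lambda(\tau)+A\tau]\tag{4}$$

is attained at a single point $\tau_*$. For $\kappa>\kappa_*$, the equation $\Lambda(\tau)+A\tau=\kappa$ has two roots $\tau_-<\tau_*<\tau_+$.

Put $L=\lceil2\ln(1/\varepsilon)/\ln q_0\rceil$, so that $q_0^{-L/2}\le\varepsilon$. The *stimulus* raises $x_r$ to a fixed level in $(\theta,X)$ for $r\le n_0$, where $n_0\ge2L$, and leaves everything else at rest. Let $n(t)$ be the outermost shell with $x_r(t)\ge\theta$, or $0$ if there is none. Let $c_-$ and $c_+$ be the lower and upper limits of $n(t)/t$ as $t\to\infty$.

**Theorem.** *Fix $\beta$ and $D$ with $q_0>1$. The following statements hold for sufficiently small $\varepsilon$.*

*(i) For each $\kappa_1>\kappa_*$ there is $\mu_0>0$ such that, if $\kappa\ge\kappa_1$ and $\mu\le\mu_0$, the stimulus excites every shell and $c_-\ge\omega/\tau_*$. For fixed $\kappa>\kappa_*$, both $c_\pm/\omega$ tend to $1/\tau_-(\kappa)$ as $\varepsilon\to0$.*

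*(ii) For each $\kappa_1<\kappa_*$ and $M_0$ there is $C$ with the following property. If $\kappa\le\kappa_1$, every initial state bounded by $M_0$ and at rest beyond some shell $n_0$ satisfies*

$$n(t)\le n_0+C(1+\varepsilon t)\ln(1/\varepsilon)\qquad\text{for all }t\ge0.$$

*(iii) For fixed $\kappa<\kappa_*$ there is $C$ such that the stimulus gives $n(t)\le n_0+C$ for $t\le1/(C\varepsilon)$.*

The velocity thus jumps from order $\varepsilon^{1/3}$ to at most order $\varepsilon\ln(1/\varepsilon)$. Let $k_{\rm cr}$ be the supremum of the degrees for which the stimulus gives $c_+\ge\varepsilon^p$, with any fixed $p\in(1/3,1)$. Then

$$\boxed{\,k_{\rm cr}=k_0-\frac{\kappa_*}{\alpha}\left(\frac{B^2}{\gamma}\right)^{1/3}\varepsilon^{2/3}+o(\varepsilon^{2/3}),\qquad c_{\rm cr}=\frac{(\gamma B\varepsilon)^{1/3}}{\tau_*},\,}\tag{5}$$

where $c_{\rm cr}$ is the limit of the leading-order velocity as $\kappa\downarrow\kappa_*$.

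## Pinned fronts at the threshold

This section proves the Proposition. Stationary states without inhibitor solve

$$x_{r-1}+qx_{r+1}=h(x_r),\qquad h(x)=(1+q)x-F(x)/D.\tag{6}$$

A real or complex solution going from $X$ to $0$ will be called a *connection*. The differences $d_r=x_r-x_{r+1}$ of a real solution, and the imaginary parts of a complex one, satisfy a recurrence $g_{r-1}+qg_{r+1}=V_rg_r$. Its coefficients are real divided differences of $h$. We use three elementary facts.

**(A)** A nonnegative $g$ cannot vanish at an interior site unless $g\equiv0$. Near $0$ and $X$ we have $V_r>1+q$, so these points are saddles. In a tail converging to either point, $g_r$ and $q^rg_r$ decay exponentially, and $g$ keeps the sign it has at the edge of the tail.

This maximum principle has a time-dependent version. Let $g$ be bounded on a half-line for $t\le t_0$ and nonpositive at its edge. If $\dot g\le D\Delta_qg-g/C$ wherever $g>0$, then $g\le0$.

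**(B)** Suppose that solutions with parameters tending to $q\ge0$ stay arbitrarily close to $\theta$ on arbitrarily long intervals, with $d_r>0$ or $\operatorname{Im}x_r>0$ there. Sturm comparison gives $h'(\theta)\ge2\sqrt q$. Since $h'(\theta)<1+q$, we have $q\ne1$, and $\theta$ is a sink of the forward recursion if $q>1$ and of the backward recursion if $q<1$. These solutions therefore eventually stay near $\theta$ on a whole half-line.

**(C)** If $\Psi$ tends to $0$ or $X$ at each end and $N_q(\Psi)<0$ everywhere, then $\sup N_q(\Psi+\eta)<0$ for small $\eta>0$. The reason is that $F'<0$ in the tails.

### Shooting

Solutions tending to $X$ from below as $r\to-\infty$ form one branch of an unstable manifold. Modulo shifts, this branch is a circle which depends continuously on $q$. Say that such a solution *overshoots* if it decreases strictly until it becomes negative. This is an open condition.

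A limit of overshooting solutions either overshoots or is a pinned front. Indeed, by (A) it decreases strictly while it is positive. If it hits $0$, its next entry is negative. If it stays positive, it tends to $0$ or $\theta$, and (B) excludes $\theta$.

We have $qd_r=d_{r-1}+F(x_r)/D$. Solutions on the branch thus decrease while they exceed $\theta$, and one of them passes through $(X+\theta)/2$. For small $q$, its next entry is negative. By connectedness, all solutions on the branch overshoot for $0<q<q_0$.

For large $q$, an overshooting solution would have steps $O(1/q)$. It would visit $(\theta/3,2\theta/3)$, where the same identity gives $d_r<0$. Hence $q_0<\infty$. A limit of pinned fronts on the circle as $q\downarrow q_0$ does not overshoot, but is a limit of overshooting solutions. So a pinned front $\Phi$ exists at $q_0$. This argument needs only $q_0>0$.

For $q<q_0$ we have $N_q(\Phi)>0$. The solution of $\dot x=N_q(x)$ starting at $\Phi$ increases to a positive stationary state, which can only be $X$. Comparison with shifts of this solution gives a fourth fact.

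**(D)** For $q<q_0$, there is no bounded $\Psi$ with $N_q(\Psi)\le0$, $0<\inf\Psi<X$, and $\Psi_r\ge X$ far to the left.

Apply (D) to the sequence equal to $X$ for $r<0$ and to $\theta/2$ for $r\ge0$. This yields

$$D>\theta^2/12.\tag{7}$$

To verify condition (3), suppose that a pinned front exists for some $q\le1$. Then $F(x_r)\le D(d_r-d_{r-1})$, so the trapezoidal sum $\frac12\sum F(x_r)(d_r+d_{r-1})$ is nonpositive. The steps increase while $x_r>\theta$, and $d_{r-1}\le(1+a/D)x_r$ afterwards. All steps are therefore at most $\bar d=(1+a/D)\theta$. The error bound of the trapezoidal rule gives

$$\frac{X^3(X-2\theta)}{36}=\int_0^XF\le\frac{X(2X-\theta)\bar d^{\,2}}{18},$$

contrary to (3). Thus (3) implies $q_0>1$.

### The soft mode

The operator $J$ is self-adjoint in $\mathcal H$ and has negative essential spectrum. On bounded sequences, the linearisation about any connection is Fredholm of index zero. Its kernel has dimension at most one and decays as in (A).

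If the spectrum of $J$ were negative, the implicit function theorem and (A) would continue $\Phi$ to pinned fronts with $q<q_0$. The top of the spectrum is therefore a nonnegative, simple, isolated eigenvalue with a positive decaying eigenvector $\phi$. If it were positive, then $N_{q_0}(\Phi-s\phi)<0$ for small $s>0$. By (C), $\Psi=\Phi-s\phi+\eta$ would be a uniformly strict supersolution, also for $q$ slightly below $q_0$. Strictness forces $F(\inf\Psi)<0$, so $\inf\Psi>0$, and this contradicts (D). The top eigenvalue is thus zero for every pinned front at $q_0$.

### Complex fronts

To prove uniqueness and $\gamma>0$, we count complex connections. The use of analytic continuation to exclude continua of connections goes back to Ushiki [14].

A *complex front* is a connection with $\operatorname{Im}x_r>0$ along which $\arg x_r$ and $\arg(x_r-X)$ are nondecreasing. Then $(\operatorname{Re}x_r-\ell)/\operatorname{Im}x_r$ is nonincreasing for every $\ell\in[0,X]$, so the real part crosses each interior level once.

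For $\ell\in\{0,X\}$, put $\ell'=(X+\theta-\ell)/2$ and $W_r=q^{r+1}\operatorname{Im}[(\bar x_r-\ell)(x_{r+1}-\ell)]$. Equation (6) gives

$$W_r-W_{r-1}=\frac{2q^r}{3D}\,|x_r-\ell|^2\,(\operatorname{Im}x_r)\,(\operatorname{Re}x_r-\ell'),\tag{8}$$

and $W_{\pm\infty}=0$ by (A). If a connection in the upper half-plane crosses both levels $\ell'$ once, then $W_r>0$ and both angles increase strictly. In particular, $\operatorname{Re}x_r-\ell'$ has at most one zero. The crossing property therefore survives small uniform perturbations, and so does $\operatorname{Im}x_r>0$, by (A). Hence complex fronts form an open set among connections.

They are also compact in the following sense. *A sequence of complex fronts with parameters tending to $q\in[0,q_0]$, centred at the crossing of $X/2$, has a subsequence converging uniformly to a connection.*

To see this, note first that $|h(x_r)|\le(1+q)\sup|x|$ gives a uniform bound. The two angles, and the projection of $\operatorname{Re}x_r$ on $[0,X]$, are monotone and bounded. Suppose that unboundedly many sites stayed a fixed distance from $\{0,\theta,X\}$. Around some of them, all three quantities would have vanishing variation on growing intervals. A limit of the corresponding shifts cannot have a nonreal entry, since the two angles would make all later entries equal to it, giving a nonreal zero of $F$. A real limit lies in $[0,X]$ by the maximum principle. It is then constant, hence a zero of $F$, which is again impossible. By (B) and monotonicity, the number of sites near $\theta$ is bounded too.

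Every limit of shifts therefore tends to $0$ or $X$ at each end. If the two ends agree, then $\operatorname{Re}x\le0$ throughout or $\operatorname{Re}x\ge X$ throughout, and the limit must be constant. For $q>0$ this follows from (8). For $q=0$ the recursion is $x_{r-1}=h(x_r)$, and $0,X$ are repelling for $h$. The limit is then exactly constant far to the left, and its first different entry solves

$$(x-\theta)(x-X)=-3D\qquad\text{or}\qquad x(x-\theta)=-3D,\tag{9}$$

for the left states $0$ and $X$ respectively. All these roots have real part in $(0,X)$, a contradiction.

Thus every nonconstant limit contains the crossing of $X/2$. All sites away from $0$ and $X$ lie within a bounded distance of that crossing, which proves uniform convergence. For $q>0$, the limit is a complex front or a pinned front. The same proof applies to sequences of pinned fronts.

### Counting

By Lyapunov–Schmidt reduction, the connections near a given one correspond to the zeros of a scalar holomorphic function $Q(z,q)$. The order of the zero defines their multiplicity. Near a pinned front at $q_0$ the reduction is real, and

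$$x=\Phi+z\phi+O(|z|^2+|\mu|),\qquad Q=\gamma z^2+\alpha\mu+O(|z|^3+|\mu z|+\mu^2).$$

Here $\operatorname{Im}x=(\phi+o(1))\operatorname{Im}z$. By (A) and (8), zeros with $\operatorname{Im}z>0$ give complex fronts. Real zeros give pinned fronts.

All these multiplicities are finite. Fix $0<q\le q_0$, and regard the pinned fronts, the complex fronts and their conjugates as a subset of the punctured complex stable manifold of $0$. That manifold is a copy of $\mathbb C\setminus\{0\}$. The subset is closed by compactness. At an accumulation point $Q(\cdot,q)\equiv0$, so the point is interior. The subset is therefore discrete or everything. It omits the real solutions with a negative tail, so it is discrete.

Openness, compactness and Rouché's theorem now show that the number of complex fronts, counted modulo shifts and with multiplicity, is constant on $0<q<q_0$. We bound it by letting $q\to0$. By (7) and (9), any limit has, after a shift,

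$$x_r=X\quad(r<0),\qquad x_0=\theta/2+i\sqrt{3D-\theta^2/4}.$$

Its later entries lie in the quadrant $\operatorname{Re}x\le\theta/2$, $\operatorname{Im}x>0$. Put $s=x-(X+\theta)/3$. A divided difference of $h$ equals a real constant plus $(s^2+s\tilde s+\tilde s^2)/(3D)$, which has negative imaginary part in this quadrant. Hence $h$ is injective there and $h'\neq0$.

The limit is therefore unique. Its linearisation $g\mapsto h'(x_r)g_r-g_{r-1}$ is invertible on bounded sequences, since $|h'|>1$ at both end states. By the implicit function theorem, the count is at most one.

A pinned front of multiplicity $j$ at $q_0$ splits, for $q<q_0$, into $j$ nonreal connections. Half of them are complex fronts. So there is only one pinned front and $j=2$, that is, $\gamma\ne0$. Since $Q$ has no real zeros for $\mu>0$, we have $\gamma>0$. ∎

## Asymptotic theory for slow waves

Choose $K>k_0$ with $D(\sqrt{K-1}-1)^2\ge\sup F(x)/x$. On the rooted tree, the triangle inequality gives $\sum q^{r+1}d_r^2\ge(\sqrt q-1)^2\sum q^rx_r^2$. For $k\ge K$, the energy $\sum q^r(x_r^2+y_r^2/\varepsilon)$ is therefore nonincreasing, and (ii) follows. From now on $k\le K$.

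Solutions are bounded uniformly in time and in $\varepsilon\le1$. Indeed, suppose that $\sup|x_r|\le M'$ up to some time, with $M'$ large. By (2), $y_r+\varepsilon\max(x_r,0)$ cannot grow when $y_r>C+2DKM'$. With the symmetric estimate, this gives $|y_r|\le CM'$. The cubic term then makes $|x_r|$ decrease whenever it exceeds $M'/2$. Let $M$ bound both variables.

We extend solutions to $r<0$ by their root values. Seen from a shell $n\ge L$, this adds an error of norm $O(\varepsilon)$ to (2). Below, limits refer to arbitrary sequences of parameters, solutions and shells with $\varepsilon\to0$, and we pass to subsequences freely. The conclusions are consequently uniform.

### Waiting and jumping

Let $q$ be close to $q_0$. We first protect the excited zone from events far behind it. The reflected front $\Phi_{-r}$ is a strict subsolution, because $N_q$ takes on it the value $D[(q_0-1)d_{-r}+(q-1)d_{-r-1}]$, where $d$ refers to $\Phi$. Put $\lambda=q_0^{1/3}$, so that $\Delta_q\lambda^{-r}\le0$. As in (C), for small $\eta$ the increasing sequence

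$$P_r=\Phi_{-r}-\eta(1+\lambda^{-r})$$

satisfies $N_q(P)\ge\sigma>0$. We shift it so that $P_r<-M$ for $r\le0$.

We take $\eta$ so small that $\eta\max_{[0,X]}|F''|\le\nu/2$ and $F'<0$ outside $(2\eta,X-2\eta)$. Choose $R$ with $\Phi_{-R}>X-\eta/2$ and $\Phi_{R-1}<\eta/2$. Finally, fix a small $\delta$ such that, in particular, $\|w\|\le2\delta$ implies $|w_r|\le\eta/2$ for $r\ge-R$.

For $n\ge L$, decompose

$$w=x^{(n)}-\Phi=z\phi+w^\perp,\qquad \langle\phi,w^\perp\rangle=0.$$

We work on time intervals where, for some $m\ge0$ and $\rho=o(1)$,

$$|\mu|+\|y^{(n)}\|+q_0^{-(n-m)/2}+\varepsilon\le\rho,\qquad y_r\le\sigma/2\quad(m\le r\le n).\tag{10}$$

With a constant $C_1$ fixed below, the front *waits at $n$* if

$$|z|\le\delta,\qquad \|w^\perp\|\le|z|^{3/2}+C_1\rho,\qquad x_r\ge P_{r-m}\quad(r\le n-R).\tag{11}$$

It *arrives at $n$* if, in addition, $z\le-\sqrt\omega$ and $\|w^\perp\|\le|z|^{3/2}$.

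**Lemma 1.** *Under (10), a wait which begins with $z\le o(1)$ can end only at $z=\delta$. During the wait,*

$$\dot z=\gamma z^2+\alpha\mu-\langle\phi,y^{(n)}\rangle+O(|z|^{5/2}+\rho|z|+\rho^2+\varepsilon).\tag{12}$$

*Its duration tends to infinity, and only a bounded time is spent outside any given neighbourhood of $w=0$. If it ends, the front arrives at $n+1$ within a bounded time, with the same $m$.*

*Proof.* While $\|w\|\le2\delta$ we have $x_{n-R}>X-\eta$, so comparison on $m<r<n-R$ preserves the last inequality in (11).

The nonlinear term in the equation for $w$ is $p_rw_r$, with $p_r=F''(\Phi_r)w_r/2-w_r^2/3$. For $r\ge-R$ we have $p_r\le\nu/2$, because $w_r$ is small. The same bound holds for $m-n+C\le r<-R$, because there $w_r\ge-2\eta$ and $F''(\Phi_r)<0$. The remaining sites contribute $O(\rho)$ in norm. Since $|p_r|\le C|w_r|$ and $\phi$ is bounded, projection gives

$$\frac d{dt}\|w^\perp\|\le-\frac\nu4\|w^\perp\|+C(z^2+\rho),\tag{13}$$

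$$\dot z=\gamma z^2+\alpha\mu-\langle\phi,y^{(n)}\rangle+O\big(|z|^3+|z|\|w^\perp\|+\|w^\perp\|^2+|\mu|\|w\|+\varepsilon\big).$$

The constants do not depend on $\delta$. For small $\delta$, the quantity $G=\|w^\perp\|-|z|^{3/2}$ thus satisfies

$$\dot G\le-\frac\nu8(G-C_1\rho)\tag{14}$$

with a suitable $C_1$. This preserves the second inequality in (11) and yields (12). In particular, $\gamma z^2/2-C\rho\le\dot z\le2\gamma z^2+C\rho$, which proves the assertions about the wait.

Now put the time origin at the end of the wait. Along a subsequence, $x^{(n)}$ converges pointwise to a solution $\xi$ of $\dot\xi=N_{q_0}(\xi)$, defined for all times. The convergence also holds in $\mathcal H$. Indeed, from the start of the wait up to any fixed time the norms are bounded, so both solutions are small beyond a fixed site. There $F'\le-a/2$, and on the other sites dominated convergence applies. Hence

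$$\frac d{dt}\|x^{(n)}-\xi\|^2\le-a\|x^{(n)}-\xi\|^2+o(1),$$

and we may integrate from an arbitrarily early time.

For $\xi$, relations (11) and (12) give $z\downarrow0$ and $\xi-\Phi=z(\phi+o(1))$ as $t\to-\infty$. At all early times, therefore,

$$\Phi_r\le\xi_r\le\Phi_{r-1}\tag{15}$$

for $|r|\le R$. Outside this window, all values lie in the ranges where $F'<0$. Thus (A) extends (15) to all $r$, and comparison extends it to all times.

The set (15) is compact in $\mathcal H$ and consists of nonincreasing sequences. The flow is the gradient flow of

$$\sum_rq_0^r\Big[\tfrac12Dq_0(\xi_r-\xi_{r+1})^2-\int_0^{\xi_r}F\Big].$$

By the Proposition, the only stationary points in (15) are its two endpoints. The energy has dropped below that of $\Phi$, so $\xi\to\Phi^{(-1)}$, uniformly in $r$.

In the frame of shell $n+1$, the solution $\xi$ has $w\le0$ and $w\ne0$. Hence $z<0$ and $|\dot z|\le C|z|\sup|w_r|=o(|z|)$ as $t\to\infty$. Then (13), with $\rho=0$, gives $\|w^\perp\|=O(z^2)$. At some finite time, $-\delta<z<0$ and $\|w^\perp\|<|z|^{3/2}$. These strict inequalities pass to the approximating solutions. The barrier $P$ persists during the jump, since $\xi_{-R}\ge\Phi_{-R}$ and $y$ changes by $O(\varepsilon)$. The front has thus arrived at $n+1$. As the sequence was arbitrary, the jump time is uniformly bounded. ∎

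### Waiting times

Let $T_n$ be the start of the wait at $n$, and define

$$\tau_n=\omega(T_{n+1}-T_n),\qquad Y_n=\frac{\|y^{(n)}(T_n)\|}{\omega^2},\qquad b_n=\frac{\gamma\langle\phi,y^{(n)}(T_n)\rangle}{\omega^2}.$$

Let $\mathcal T$ be the inverse of $\Lambda$, with $\mathcal T(E)=\infty$ for $E\le\Lambda_\infty$ and $\mathcal T(\infty)=0$.

**Lemma 2.** *Assume (10), and let the front arrive at $n$ with $n-m\ge L$.*

*(a) If $Y_n$ is bounded and $\kappa-b_n\to E\in(-\infty,\infty]$, then $\tau_n\to\mathcal T(E)$. If the wait begins instead with $\|w\|=o(1)$, then $\limsup\tau_n\le\mathcal T(E)$.*

*(b) If $b_n-\kappa\to\infty$ and $Y_n\le C(b_n-\kappa)$, the wait outlasts any time of order $o(1/\varepsilon)$.*

*Proof.* During the wait, $\frac d{dt}\langle\phi,y^{(n)}\rangle=\varepsilon(B+z)$. Put $s=\omega(t-T_n)$ and $\vartheta=\arctan(\gamma z/\omega)$. For finite $E$ and bounded $s$ we may take $\rho=O(\omega^2)$, and (12) becomes

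$$\frac{d\vartheta}{ds}=\sin^2\vartheta+(E-s)\cos^2\vartheta+O\Big(|z|^{1/2}+\int_0^s|z|\,ds'\Big)+o(1).$$

By Lemma 1, the error tends to zero in $L^1$. The angle starts at $-\pi/2+o(1)$, and the wait ends at $\pi/2-o(1)$. The limit solution is $\tan\vartheta=-\psi'/\psi$, where

$$-\psi''+s\psi=E\psi,\qquad\psi(0)=0.$$

It crosses $\pi/2$ transversally at the first positive zero of $\psi$, which is $\mathcal T(E)$. If $E=\infty$, then (12) gives $\dot z\ge(\gamma z^2+\alpha\mu)/2$, and $\tau_n\to0$.

If the wait begins with $\|w\|=o(1)$, then (14) restores the required bound on $w^\perp$ within a time $O(L)=o(1/\omega)$. The initial angle is at least $-\pi/2$, which can only shorten the passage. This proves (a).

For (b), put $S=\omega^2(b_n-\kappa)+\varepsilon(t-T_n)$. Then $S=o(1)$, and we may take $\rho\le CS$ up to time $t$. At $z=0$, equation (12) gives $\dot z\le-S/C+O(S^2+\varepsilon)<0$. Hence $z$ stays negative. ∎

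Suppose that the front has passed the shells $n_1,\dots,n-1$. Integrating $\dot y=\varepsilon x$ and using Lemma 1, we find in $\mathcal H$

$$y^{(n)}(T_n)=y^{(n)}(T_{n_1})+\frac{\omega^2}{\gamma B}\sum_{j=1}^{n-n_1}\tau_{n-j}\big[\Phi^{(j)}+o(1)\,q_0^{-j/2}\big],\tag{16}$$

with $o(1)$ uniform in $j$. Together with Lemma 2(a), this gives the limiting recursion

$$\tau_n=\mathcal T\Big(\kappa-\sum_{j\ge1}A_j\tau_{n-j}\Big).\tag{17}$$

A long wait leaves more inhibitor ahead of the front and so prolongs the following waits.

*For $\kappa<\kappa_*$, no sequence of finite nonnegative numbers satisfies (17) for all large $n$.* Such a sequence would be eventually bounded, since $A_1\tau_n<\kappa$. Its lower limit $\underline\tau$ would obey $\underline\tau\ge\mathcal T(\kappa-A\underline\tau)$. This means $\Lambda(\underline\tau)+A\underline\tau\le\kappa$, contrary to (4).

## Application to propagation and failure

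### Launching the wave

Let $\mu\to0$. On bounded time intervals, the response $x^{(n_0)}$ to the stimulus converges, uniformly and in $\mathcal H$, to the solution $\xi$ of $\dot\xi=N_{q_0}(\xi)$ with step data. This solution is nonnegative, is nonincreasing in $r$, and lies below a shift of $\Phi$. Its left limit tends to $X$ as $t\to\infty$.

For a lower bound, put $\gamma'=\gamma/\sum q_0^r\phi_r$. The Fredholm alternative gives a bounded solution of $Jf=\gamma'-F''(\Phi)\phi^2/2$. For small $s>0$, the sequence $\Gamma=\Phi+s\phi+s^2f$ satisfies $N_{q_0}(\Gamma)=\gamma's^2+O(s^3)>0$ uniformly. It has $\sup\Gamma<X$, exceeds $\theta$ far to the left, and is negative far to the right. Hence $\xi$ eventually lies above a shift of $\Gamma$. By compactness and the gradient structure, $\xi$ converges to a shift of $\Phi$.

At a time $T_{n_1}$ which diverges sufficiently slowly, the front therefore waits at a shell $n_1=n_0+O(1)$, with $\|w\|=o(1)$ and $m=0$. At that time, both $\|y^{(n_1)}\|$ and $\sup|y_r|$ are $o(\omega^2)$.

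### Proof of (i)

We claim that $\tau_n\le\tau_*$ for all $n\ge n_1$. Otherwise, take a sequence with $\varepsilon,\mu\to0$ and $\kappa\ge\kappa_1$, and let $n$ be the first exception.

Up to time $T_n+\tau_*/\omega$, the inhibitor has norm $O(\omega^2)$ in the frame of the current shell, by (16). In the preceding $L$ shells it is $O(L\omega^2)$, since $|\dot y_r|\le M\varepsilon$. So (10) holds with $m$ kept $L$ shells behind the front. Raising $m$ only lowers the barrier. Equation (16) gives $b_n\le A\tau_*+o(1)$, and Lemma 2(a) gives

$$\limsup\tau_n\le\mathcal T(\kappa_1-A\tau_*)<\tau_*.$$

This contradiction proves the claim. On $[T_n,T_{n+1}]$ we have $x_{n-R}>\theta$ and $|n(t)-n|\le C$. Thus every shell is excited and $c_-\ge\omega/\tau_*$.

Now fix $\kappa$. Take the lower and upper limits of $\tau_n$ as $n\to\infty$, and let $\underline\tau\le\overline\tau\le\tau_*$ be their limits along a sequence $\varepsilon\to0$. Lemma 2(a) and (16) yield

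$$\overline\tau\le\mathcal T(\kappa-A\overline\tau),\qquad \underline\tau\ge\mathcal T(\kappa-A\underline\tau).$$

Since $\Lambda(\tau)+A\tau$ decreases on $(0,\tau_*]$, both limits equal $\tau_-$. ∎

### Proof of (iii)

If the statement failed, then along some sequence the front would pass unboundedly many shells in a time $o(1/\varepsilon)$. During this time, (10) holds with $m=0$.

Suppose that $i$ is the first fixed index with $\tau_{n_1+i}\to\infty$. By (16), Lemma 2(b) applies at the next shell and stops the front. So all these waiting times have finite limits. They satisfy (17) for $i\ge1$, with zero values before $n_1$. This is impossible for $\kappa<\kappa_*$. ∎

### Proof of (ii)

Call a state *quiet beyond $m_0$* if $|x_r|,|y_r|\le q_0^{m_0-r}$ for $r\ge m_0$. We show that such a state remains quiet beyond $m_0+10L$ for a time $1/(C\varepsilon)$. Iteration then gives (ii).

Suppose instead that this fails along a sequence within a time $H=o(1/\varepsilon)$. We count shells from $m_0$, and may assume that $q\to\bar q\ge q_0$. Up to time $H$, we have $y_r=o(1)$ uniformly for $r\ge L$.

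*The leading edge.* If $j\ge L$ and $x_j\le\eta$ up to some time $t\le H$, then up to that time

$$-Mq_0^{j-r}\le x_r\le\eta q_0^{j-r},\qquad y_r=o(1)\,q_0^{j-r}\qquad(r\ge j).\tag{18}$$

Indeed, the estimate of $y$ follows by integration as long as $|x_r|\le2Mq_0^{j-r}$. The two bounds on $x$ are then a subsolution and a supersolution, because $\Delta_qq_0^{-r}=\mu(q_0-1)q_0^{-r-1}$ and $\mu\le o(1)$. Continuity in time closes the argument. By (18), the assumed failure requires $x_{9L}$ to exceed $\eta$ by time $H$.

*Any advancing excitation becomes a waiting front.* Put $n_1=2L$. Let $T_{n_1}$ be the first time at which $x^{(n_1)}_r=\Phi_r$ for some $|r|\le R$. By (18) with $j=n_1+R$, this happens before $H$. Also $T_{n_1}\to\infty$, because the pointwise limit of $x^{(n_1)}$ on bounded time intervals is the zero solution.

Let $\xi$ be a pointwise limit of $x^{(n_1)}(T_{n_1}+t)$. It solves $\dot\xi=N_{\bar q}(\xi)$, while $N_{\bar q}(\Phi)\le0$. By (18) and (A), $g=\xi-\Phi\le0$ everywhere for $t\le0$. At the touching site and at $t=0$,

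$$0\le\dot\xi_r=N_{\bar q}(\Phi)_r+D(g_{r-1}+\bar qg_{r+1})\le0.$$

Hence $\bar q=q_0$ and both neighbours touch as well. It follows that $\xi(0)=\Phi$.

By (18), $\|w\|$ and $\|y^{(n_1)}\|$ tend to zero at time $T_{n_1}$. Pointwise convergence supplies $m\ge L$ with $n_1-m\to\infty$ and $x_r>X-\eta$ for $m\le r\le n_1-R$. The front thus waits at $n_1$. Since $\varepsilon H\to0$, condition (10) persists with this $m$ at all later shells, up to time $H$. On $[T_n,T_{n+1}]$ we have $|x_r|\le Cq_0^{(n-r)/2}$. The front must therefore arrive at shell $8L$ before time $H$.

*The front cannot get that far.* For $2L\le n<8L$ we have $\tau_n\le\omega H\le\lambda^L$. Put

$$\Theta=\max_{2L\le n<8L}\tau_n\lambda^{-|n-5L|}.$$

For $n\ge3L$, the first term on the right of (16) is $O(\varepsilon)$, and $n-m\ge L$.

Suppose that $\Theta\to\infty$. The maximising $n$ lies between $4L$ and $6L$, with $\tau_n\to\infty$ and $\tau_{n-j}\le\lambda^j\tau_n$. Since $\lambda<q_0^{1/2}$, equation (16) gives

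$$Y_{n+1}\le C\tau_n,\qquad b_{n+1}\ge(A_1-o(1))\tau_n.$$

Lemma 2(b) stops the front at $n+1$, which is a contradiction.

So $\Theta$ is bounded, and $Y_{5L+i}$ is bounded for each fixed $i\in\mathbb Z$. Lemma 2(b) now excludes $\kappa\to-\infty$. We may assume that $\kappa$ and all the $\tau_{5L+i}$ have finite limits. By Lemma 2(a) and dominated convergence in (16), these limits satisfy (17) with $\kappa\le\kappa_1<\kappa_*$. This is impossible. ∎

## Discussion

Near the critical degree, an excitation wave on a tree advances by long waits and short jumps. The waiting times obey the recursion (17), whose fixed points $\tau_\pm$ merge at $\kappa_*$. This is the asymptotic counterpart of the saddle-node bifurcation found numerically in [10], and the stimulus selects the faster branch. For large $\kappa$ we have $\tau_-\sim\pi/\sqrt\kappa$. The velocity then becomes $\sqrt{\alpha\gamma\mu}/\pi$, which is the depinning law of [8].

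Equation (5) shows that the square roots in (1) are not the small-$\varepsilon$ behaviour at any fixed coupling. We still expect (1) to be useful at strong coupling, where pinning is very weak and (5) should take over only at very small $\varepsilon$. We have not estimated this crossover, and claim no numerical accuracy at the value $\varepsilon=0.02$ used in [10].

Our results concern the advance of the leading edge, and conduction is proved only in a fixed neighbourhood of $k_0$. We do not construct rigidly travelling pulses. Beyond $k_{\rm cr}$ we prove arrest on the recovery time scale and a bound on spreading for all times. We do not prove that all activity finally dies out, since a much slower advance by rebound excitation is not excluded. This question, and the form of (17) on random networks, remain open.
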